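\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\varphi}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FQ}{\mathcal{F}_Q}
\newcommand{\orb}{\mathcal{O}(\gamma)}
\newcommand{\symp}{\mathrm{Symp}}
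\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Symplectic blenders without homoclinic tangencies]{Symplectic blenders near whiskered tori without homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C29, 37D30, 37J11}

\begin{document}

\begin{abstract}
A symplectic blender is a horseshoe whose stable and unstable sets robustly meet discs of too low a dimension for transversality. Li and Turaev showed that a $C^s$-small perturbation, $s=2,\dots,\infty,\omega$, creates one near any homoclinic orbit to a one-dimensional whiskered torus with irrational rotation number. We give a short proof of their theorem. Instead of creating and unfolding tangencies, we show that the usual horseshoe near a transverse homoclinic orbit is already a symplectic blender, under an explicit condition on the 4-jet of the scattering map. The covering property comes from a $5\times5$ determinant.
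\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Li and Turaev \cite{LT}, on the birth of symplectic blenders near a homoclinic orbit to a whiskered torus. We deduce it from a non-perturbative result about transverse homoclinic orbits, so that no bifurcation has to be analyzed.

\subsection{Symplectic blenders near whiskered tori}

Blenders go back to Bonatti and D\'iaz \cite{BD}. Nassiri and Pujals \cite{NP} brought them into symplectic dynamics by perturbing direct products. Guardia and Paradela \cite{GP} found them in systems where invariant manifolds split at a small angle, and Paradela \cite{Par} extended that mechanism to higher center dimensions. The theorem of Li and Turaev needs neither a product structure nor a small angle.

Let $(\M,\Omega)$ be a compact symplectic manifold of dimension $2N\geq4$, smooth or real analytic, and let $\symp^s(\M)$ be the space of its $C^s$ symplectic diffeomorphisms. Let $\gamma$ be an embedded circle which is periodic under $f\in\symp^s(\M)$, with period $\nu$ and orbit $\orb$. It is a \emph{one-dimensional whiskered torus} if there is a partially hyperbolic splitting
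\[
T_{\orb}\M=E^{ss}\oplus E^c\oplus E^{uu},\qquad \dim E^{ss}=\dim E^{uu}=N-1,\qquad T\gamma\subset E^c.
\]
The map $f^\nu|_\gamma$ is assumed to preserve orientation, and $\rho(\gamma)$ denotes its rotation number. The strong-stable and strong-unstable leaves of the points of $\orb$ fill the $N$-dimensional manifolds $W^s(\gamma)$ and $W^u(\gamma)$. An orbit in their intersection, outside $\orb$, is \emph{homoclinic}. The remaining terms below are defined in Section~\ref{sec:setting}.

\begin{thma}[Li and Turaev {\cite[Theorem A]{LT}}]\label{thm:A}
Let $s=2,\dots,\infty,\omega$. Suppose that $\gamma$ is a one-dimensional whiskered torus of $f\in\symp^s(\M)$, of class $C^s$, that $\rho(\gamma)$ is irrational, and that $\Gamma$ is a homoclinic orbit of $\gamma$. Let $\hat V$ be a neighborhood of $\orb\cup\Gamma$. Then there are $g\in\symp^s(\M)$ and a $C^s$ curve $\gamma_g$, as $C^s$-close to $f$ and $\gamma$ as we wish, such that $\gamma_g$ is a non-degenerate whiskered KAM-torus of $g$, and $g$ has a symplectic blender connected to $\gamma_g$ via $\hat V$. For finite $s$, one can choose $g$ and $\gamma_g$ of class $C^\infty$.
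\end{thma}

The proof in \cite{LT} first makes the homoclinic orbit transverse. It then creates a saddle-center periodic orbit and uses the KAM-curves around it to produce a quadratic homoclinic tangency. Successive unfoldings give two quadratic tangencies, a cubic one, and a hyperbolic cubic one, near which a center-unstable blender is found. A further unfolding gives a center-stable blender, and the two are then linked.

\subsection{Blenders near transverse homoclinic orbits}

We replace everything after the first of these steps by the following result.

\begin{thma}\label{thm:B}
Let $g\in\symp^\infty(\M)$ have a non-degenerate whiskered KAM-torus $\gamma$ of class $C^\infty$, and a homoclinic orbit $\Gamma$ which satisfies conditions {\rm(C1)--(C3)} of Section~\ref{sec:generic}. Then, for every neighborhood $\hat V$ of $\orb\cup\Gamma$, the map $g$ itself has a symplectic blender connected to $\gamma$ via $\hat V$.
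\end{thma}

Conditions (C1) and (C2) say that $\Gamma$ is transverse and partially hyperbolic. Condition (C3) consists of two inequalities on the 4-jet of the scattering map. Nothing is assumed small.

Transversality and twist together produce a horseshoe near $\Gamma$. This is the mechanism of Easton \cite{Eas} and Cresson \cite{Cre}. The horseshoe is a blender if we can steer a strong-unstable disc so that it returns forever. After an excursion along $\Gamma$, the disc rotates near $\gamma$ with some frequency $\omega$. We choose how long it rotates, and the angle at which it leaves determines its next frequency. If $\omega$ is not very close to a fraction with denominator at most $Q$, we control this angle to within $O(1/Q)$, which keeps the next frequency near $\rho(\gamma)$.

The danger is that the next frequency is itself such a fraction, in which case control is lost. The constructions in \cite{LT,GP} avoid this danger through weak transversality. Our observation is that five equally spaced exit angles cannot all give such fractions. Otherwise a certain determinant would be of order $Q^{-6}$, while being a rational number with denominator at most $Q^5$. This is a small instance of the determinant method of Bombieri and Pila \cite{BP}.

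The covering criterion for blenders comes from \cite{BD,NP}, and the treatment of the passage near $\gamma$ follows Shilnikov \cite{Shi} and Gelfreich and Turaev \cite{GT}. From \cite{LT} we take the definitions, the plan of the preparatory perturbations, and the device which makes them analytic (see also \cite{BT}). No result of \cite{LT} is used. We also need neither the KAM theorem nor an inclination lemma. The results of \cite{LT} on parametric families and on saddle-centers are not treated here.

\subsection{Organization of the paper}

Section~\ref{sec:setting} contains the definitions, the classical facts on coordinates near $\gamma$, and conditions (C1)--(C3). The horseshoe is built in Section~\ref{sec:return}. In Section~\ref{sec:blender} we show that it is a blender, which proves Theorem~\ref{thm:B}. In Section~\ref{sec:A} we achieve the hypotheses of Theorem~\ref{thm:B} by a perturbation, which proves Theorem~\ref{thm:A}. The Appendix contains the estimate for the iterations near $\gamma$.

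\section{Definitions and detailed setting}\label{sec:setting}

\subsection{Blenders}

The definitions are those of \cite[Section 2]{LT}. A \emph{basic set} $\Lambda$ of $g$ is a compact, zero-dimensional, transitive hyperbolic set which is the maximal invariant set in an open \emph{isolating neighborhood} $U$. Its continuation for a $C^1$-close map $h$ is denoted by $\Lambda_h$. For an open set $U'\subset U$ and $P\in\Lambda\cap U'$, we write $W^s_{\loc,U'}(P)$ for the connected piece of $W^s(P)\cap U'$ through $P$.

\begin{defi}[Blenders]\label{def:blender}
Let the unstable bundle of $\Lambda$ have a proper strong-unstable subbundle $E^{uu}$, with invariant cone field $\mathcal C^{uu}$ in $U$. Then $\Lambda$ is a \emph{cu-blender} if there are non-empty $C^1$-open sets $\DD'\subset\DD$ of embeddings into $U$ of the closed disc of dimension $\dim E^{uu}$ with three properties. The discs of $\DD$ are tangent to $\mathcal C^{uu}$; the $g$-image of each of them contains a disc of $\DD'$; and $\DD'$ is at positive distance from the boundary of $\DD$. A \emph{symplectic blender} of a symplectic map $g$ is a set which is a cu-blender for both $g$ and $g^{-1}$.
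\end{defi}

\begin{defi}[Connection to a whiskered torus]\label{def:conn}
A symplectic blender $\Lambda$ of index $N$ is \emph{connected to $\gamma$ via $\hat V$} if the following holds, possibly after shrinking $\hat V$.
\begin{enumerate}[(a)]
\item \emph{Partial hyperbolicity.} The set $\hat V$ contains a tubular neighborhood $V$ of $\orb$ and an isolating neighborhood $U$ of $\Lambda$, which intersect. The splitting over $\orb$ extends continuously to $\hat V$. Over $\Lambda$ one has $E^s=E^{ss}\oplus E^{ws}$, $E^u=E^{wu}\oplus E^{uu}$ and $E^c=E^{ws}\oplus E^{wu}$, with invariant line bundles $E^{ws}$ and $E^{wu}$.
\item \emph{Local transversality.} There are a basic set $\Lambda^{cu}\subset\Lambda$ and an open set $V^u\subset V\cap U$ such that, for every $P\in\Lambda^{cu}\cap V^u$, the manifolds $W^s_{\loc,V^u}(P)$ and $W^u_\loc(\gamma)$ intersect, and only transversely.
\item \emph{Blender property.} There are $\delta>0$, $K>0$ and a $C^1$-neighborhood $\mathcal U$ of $g$ with the following property. Let $h\in\mathcal U$, and let $L$ be an $(N-1)$-disc which is $\delta$-close in $C^1$ to a local strong-unstable leaf of $W^u_\loc(\gamma)$. Then some point of $L$ is taken by $h^k$, with $0\leq k\leq K$, into $W^s_{\loc,V^u}(P)$ for some $P\in\Lambda^{cu}_h\cap V^u$, and it stays in $V$ on the way.
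\item Properties (b) and (c) also hold for $g^{-1}$, with some $\Lambda^{cs}$ and $V^s$ in place of $\Lambda^{cu}$ and $V^u$.
\end{enumerate}
\end{defi}

\subsection{Coordinates near a whiskered torus}\label{sec:coord}

We recall three classical facts. Let $g\in\symp^\infty(\M)$ have a $C^\infty$ whiskered torus $\gamma$ with irrational rotation number $\rho$. The \emph{local map} $T_0$ is the restriction of $g^\nu$ to a neighborhood of $\gamma$.

The Lyapunov exponent along $\gamma$ is zero, and so is the second central exponent, because $E^c$ is symplectic. By unique ergodicity, the growth in $E^c$ is uniformly subexponential. Hence the center manifolds of $\gamma$ and their strong foliations have any prescribed finite smoothness near $\gamma$. Straightening them gives the first fact; see \cite{Fen71,Fen77,HPS} and \cite[Section 3]{GT}.

\begin{prop}[Fenichel coordinates]\label{prop:fen}
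For every $m$ there are $C^m$ coordinates $(z,x,y)$ near $\gamma$, with $z=(r,\pp)\in\R\times\T$ and $x,y\in\R^{N-1}$, in which $\gamma=\{r=0,\,x=0,\,y=0\}$ and the map $T_0:(z,x,y)\mapsto(\bar z,\bar x,\bar y)$ satisfies
\begin{equation}\label{eq:fen}
\bar x=0\ \text{ if }x=0,\qquad \bar y=0\ \text{ if }y=0,\qquad \bar z=F(z)\ \text{ if }x=0\text{ or }y=0.
\end{equation}
Moreover, $\|\partial\bar x/\partial x\|<1$ and $\|(\partial\bar y/\partial y)^{-1}\|<1$ on $\gamma$.
\end{prop}

Here $\T=\R/\Z$. If the strong bundles are not orientable, $x$ and $y$ are reflected when $\pp$ makes a full turn. This affects no estimate, and we suppress it. We have
\[
W^u_\loc(\gamma)=\{r=0,\,x=0\},\qquad W^s_\loc(\gamma)=\{r=0,\,y=0\},
\]
and the local strong leaves in these manifolds are the level sets of $\pp$. The \emph{inner map} $F$ preserves the area form $\Omega|_\A$ on the cylinder $\A=\{x=0,\,y=0\}$.

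Suppose that $\rho$ is Diophantine. By the Herman--Yoccoz theorem \cite{Yoc}, there is a parametrization $c:\T\to\gamma$ which conjugates $T_0|_\gamma$ to the rotation by $\rho$. It is $C^\infty$, and it is analytic if $g$ and $\gamma$ are. Let $e$ be a section of $E^c$ over $\gamma$ with $\Omega(e,c')=1$. Then $\D T_0\,e=e+b\,c'$ for some function $b$ on $\T$. The \emph{twist} $\int_\T b$ does not depend on $e$.

\begin{defi}[Non-degenerate whiskered KAM-tori]
We give this name to $\gamma$ when $\rho$ is Diophantine and the twist is non-zero. Equivalently, in suitable symplectic coordinates on $\A$ the inner map is $\bar r=r+O(r^2)$, $\bar\pp=\pp+\rho+O(r)$, with Diophantine $\rho$ and $\int_\T\partial_r\bar\pp(0,\pp)\,d\pp\neq0$.
\end{defi}

The second fact is the Birkhoff normal form near a Diophantine curve; see e.g.\ \cite{FK}. Each order costs one cohomological equation over the rotation, hence finitely many derivatives. When the twist is non-zero, we may use the frequency minus $\rho$ as the coordinate $r$, since we do not need symplectic coordinates.

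\begin{prop}[Normal coordinates]\label{prop:bnf}
If $\gamma$ is a non-degenerate whiskered KAM-torus, then for every $m\geq101$ the Fenichel coordinates can be chosen so that
\begin{equation}\label{eq:bnf}
F(r,\pp)=(r,\ \pp+\rho+r)+O(r^{101}),
\end{equation}
where the derivative of the remainder is $O(r^{100})$.
\end{prop}

The third fact is that both constructions admit parameters. One treats the parameters as extra central variables, and uses the continuous dependence of the invariant manifolds and foliations on the map \cite{Fen71,Fen77,HPS}.

\begin{prop}[Dependence on parameters]\label{prop:par}
Given $m$ and a neighborhood $V'$ of $\orb$, there are $m'$ and Fenichel coordinates with the following property. Let $\{g_\tau\}$ be a smooth finite-parameter family of symplectic maps with $g_0=g$ and $g_\tau^\nu(\gamma)=\gamma$. Then for small $\tau$ the coordinates continue to Fenichel coordinates for $g_\tau$, jointly $C^m$ in the point and in $\tau$. This continuation is $C^m$-close to the constant one if the family is sufficiently $C^{m'}$-close to the constant one in $V'$. The same is true of normal coordinates, for families with $g_\tau=g$ on $\orb$.
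\end{prop}

\subsection{Homoclinic orbits: genericity conditions}\label{sec:generic}

Take points $M^-=(0,\pp^-,0,y^-)$ and $M^+=(0,\pp^+,x^+,0)$ of $\Gamma$ in $W^u_\loc(\gamma)$ and $W^s_\loc(\gamma)$, with $M^+=g^n(M^-)$ and $n>0$. The \emph{transition map} $T_1$ is the restriction of $g^n$ to a neighborhood of $M^-$. On this neighborhood we have the functions $r,\pp,x,y$, and also
\[
(\tilde r,\tilde\pp,\tilde x,\tilde y):=(r,\pp,x,y)\circ T_1 .
\]
The first two conditions are:
\begin{enumerate}
\item[\textbf{(C1)}] $(r,x,\tilde r,\tilde y)$ is a coordinate system near $M^-$.
\item[\textbf{(C2)}] $(r,\pp,x,\tilde y)$ and $(\tilde r,\tilde\pp,x,\tilde y)$ are coordinate systems near $M^-$.
\end{enumerate}
Condition (C1) says that $W^u(\gamma)$ and $W^s(\gamma)$ are transverse along $\Gamma$. To read (C2), define at $M^-$
\begin{gather*}
E^{uu}=\ker(dr,d\pp,dx),\qquad E^{cu}=\ker dx,\\
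E^{ss}=\ker(d\tilde r,d\tilde\pp,d\tilde y),\qquad E^{cs}=\ker d\tilde y,
\end{gather*}
and carry these spaces along $\Gamma$ by $\D g$. Then (C2) says that $E^{uu}$ is complementary to $E^{cs}$, and $E^{ss}$ to $E^{cu}$.

By (C2), both $(r,\pp)$ and $(\tilde r,\tilde\pp)$ are coordinates on the surface $\{x=0,\,\tilde y=0\}$. The change from the first pair to the second is the \emph{scattering map} $S$. Let $G^u$ and $G^s$ be the $r$-components of $S$ and $S^{-1}$. By (C1), $\partial_\pp G^u(0,\pp^-)\neq0$. For a function $G(r,\pp)$, put
\[
\Delta[G]=4\,(\partial_\pp^3G)^2-3\,\partial_\pp^2G\;\partial_\pp^4G .
\]
The last condition is:
\begin{enumerate}
\item[\textbf{(C3)}] In some normal coordinates, $\Delta[G^u](0,\pp^-)\neq0$ and $\Delta[G^s](0,\pp^+)\neq0$.
\end{enumerate}
By \eqref{eq:fen} and \eqref{eq:bnf}, the three conditions survive when $M^\pm$ are moved along $\Gamma$ towards $\gamma$. They are also symmetric under time reversal: $(r,-\pp,y,x)$ are normal coordinates for $g^{-1}$, and passing to them exchanges $G^u$ and $G^s$.

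\begin{lem}\label{lem:ph}
Assume {\rm(C2)}. If $\hat V$ is a small enough neighborhood of $\orb\cup\Gamma$, then the splitting over $\orb$ extends continuously to $\hat V$, with invariant cone fields around $E^{ss}$ and $E^{uu}$. Every hyperbolic set of index $N$ in $\hat V$ has the splitting required in Definition~\ref{def:conn}{\rm(a)}.
\end{lem}

\begin{proof}
Put $E^c=E^{cs}\cap E^{cu}$ along $\Gamma$. Under forward iteration, $E^{ss}$ and $E^{cs}$ converge to the corresponding bundles over $\orb$, by their definition. So do their complements $E^{cu}$ and $E^{uu}$, by domination. The backward direction is symmetric. Hence $E^{ss}\oplus E^c\oplus E^{uu}$ is a continuous invariant splitting over $\orb\cup\Gamma$. It is partially hyperbolic, since $\Gamma$ spends a finite time outside any neighborhood of $\orb$.

Such a splitting persists on the maximal invariant set of a small neighborhood, and any two dominated splittings of one set are nested \cite[Appendix B]{BDV}. So we can take $E^{ws}=E^s\cap E^c$ and $E^{wu}=E^u\cap E^c$.
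\end{proof}

\section{Return maps and the horseshoe}\label{sec:return}

In this section and the next, $g$, $\gamma$ and $\Gamma$ are as in Theorem~\ref{thm:B}, and we use the coordinates of (C3), with $\pp$ lifted to $\R$. Shrink $\hat V$ as in Lemma~\ref{lem:ph}. Let $V_0=\{|r|,|x|,|y|\leq d\}$, where $d$ is so small that the sets $g^i(V_0)$, $0\leq i<\nu$, are disjoint and lie in $\hat V$. Let $V$ be the interior of their union, and take $M^\pm$ in the interior of $V_0$.

The construction depends on one large integer $Q$. We put
\[
\eps=Q^{-1/2}.
\]
The constants in $O(\cdot)$ never depend on $Q$. No attempt is made to optimize the exponents.

\subsection{Local map}

For polynomially long times, $T_0$ acts as the linear twist. The proof of the following lemma is in the Appendix.

\begin{lem}\label{lem:pass}
There is $\lambda\in(0,1)$ such that the following holds for small $d$ and large $Q$. Let $Q\leq k\leq Q^9$. For any $|r_0|\leq4\eps$, $\pp_0\in\R$ and $|x_0|,|y_k|\leq d$, there is a unique orbit segment $(r_j,\pp_j,x_j,y_j)_{j=0}^k$ of $T_0$ in $V_0$ with these data. It satisfies $|x_j|\leq\lambda^j|x_0|$, $|y_j|\leq\lambda^{k-j}|y_k|$, $|r_j|\leq5\eps$, and
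\[
(r_k,\pp_k,x_k,y_0)=\big(r_0,\ \pp_0+k(\rho+r_0),\ 0,\ 0\big)+O(Q^{-20}),
\]
where the remainder is estimated in $C^1$ as a function of $(r_0,\pp_0,x_0,y_k)$.
\end{lem}

\subsection{First-return maps}

By (C1), the pairs $\xi=(r,x)$ and $\zeta=(\tilde r,\tilde y)$ form a coordinate system near $M^-$. Define the box
\[
\Pi=\{\xi\in B,\ \zeta\in B\},\qquad B=[-3\eps,3\eps]\times\{x\in\R^{N-1}:|x|\leq3\eps^2\},
\]
and let $\Pi^\circ$ be its interior. On $\Pi$, the functions $\pp,y,\tilde\pp,\tilde x$ have bounded derivatives and differ from $\pp^-,y^-,\pp^+,x^+$ by $O(\eps)$.

Our alphabet $\mathcal A$ is the finite set of pairs of integers $a=(k,l)$ such that
\[
Q\leq k\leq Q^9\qquad\text{and}\qquad r_a:=\frac{l+\pp^--\pp^+}{k}-\rho\ \in[-2\eps,2\eps].
\]
For $P,P'\in\Pi$, write $P\xrightarrow{a}P'$ if an orbit segment of $T_0$ of length $k$ in $V_0$ joins $T_1(P)$ to the lift of $P'$ with angle $\pp(P')+l$. Then $P'=g^{n_a}(P)$, where $n_a=n+k\nu$. Let primes denote the coordinates of $P'$. By Lemma~\ref{lem:pass}, the relation $P\xrightarrow{a}P'$ is equivalent to
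\begin{equation}\label{eq:ret}
r'=\tilde r+E_1,\qquad \pp'=\tilde\pp+k(\rho+\tilde r)-l+E_2,\qquad x'=E_3,\qquad \tilde y=E_4,
\end{equation}
where the $E_i$ are functions of $(P,P')$ with $\|E_i\|_{C^1}=O(Q^{-20})$. All this remains valid in a neighborhood of $\Pi$.

For a map $h$ close to $g$ in $C^1$, we define $P\xrightarrow{a}P'$ by substituting $g^{n_a}h^{-n_a}(P')$ for $P'$ in \eqref{eq:ret}. This relation implies $P'=h^{n_a}(P)$. Once $Q$ is fixed, there is a $C^1$-neighborhood $\mathcal U$ of $g$ in which the relation keeps the form \eqref{eq:ret}, with the same estimate on the $E_i$. So every consequence of \eqref{eq:ret} holds for all $h\in\mathcal U$.

\subsection{The horseshoe}

A point $P_0\in\Pi$ has \emph{itinerary} $(a_i)$ if there are points $P_i\in\Pi$ with $P_i\xrightarrow{a_i}P_{i+1}$ for all $i$.

\begin{lem}\label{lem:horse}
For large $Q$, the orbits of the points which have a two-sided itinerary form a basic set $\Lambda$ of $g$, of index $N$. It has an isolating neighborhood $U$ with $\Pi^\circ\cup T_1(\Pi^\circ)\subset U\subset\hat V$.

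For $h\in\mathcal U$, every sequence in $\mathcal A^\Z$ is the itinerary of exactly one point $P\in\Lambda_h\cap\Pi^\circ$. The points with the same forward itinerary as $P$ form the graph $\zeta=w_P(\xi)$ of a $C^1$ map $w_P:B\to\operatorname{int}B$. The part of this graph in $\Pi^\circ$ is $W^s_{\loc,\Pi^\circ}(P)$.
\end{lem}

\begin{proof}
\step{(1) Coding and hyperbolicity.}
The second equation of \eqref{eq:ret} can be written as
\[
\tilde r=r_a+\frac{(\pp'-\pp^-)-(\tilde\pp-\pp^+)-E_2}{k}.
\]
Substituting this into the first equation, we bring \eqref{eq:ret} to the form
\[
(\xi',\zeta)=T_a^\times(P,P').
\]
The map $T_a^\times$ is defined on $\Pi\times\Pi$ and has derivative $O(1/Q)$. Its $r'$- and $\tilde r$-components are $r_a+O(\eps/Q)$, and its other components are $O(Q^{-20})$. So it takes values in the interior of $B\times B$, and it is a $\frac12$-contraction in the maximum norm.

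For any $(a_i)\in\mathcal A^\Z$, the system $(\xi_{i+1},\zeta_i)=T^\times_{a_i}(P_i,P_{i+1})$, $i\in\Z$, is therefore a fixed point problem for a contraction of $\Pi^\Z$. It has a unique solution. The same holds for the system with $i\geq0$ and prescribed $\xi_0\in B$, and this defines $\zeta_0=w_P(\xi_0)$ as a $C^1$ function.

Differentiating the relation gives
\[
\max\{|d\xi'|,|d\zeta|\}\leq\tfrac12\max\{|d\xi|,|d\zeta'|\},
\]
and the same inequality holds for differences of solutions. Hence the cones $\{|d\xi|\leq|d\zeta|\}$ are invariant and expanded by the return maps, and the cones $\{|d\zeta|\leq|d\xi|\}$ by their inverses. So $\Lambda$ is hyperbolic of index $N$. The inequality for differences shows that $P_0$ depends continuously on the itinerary, and that the graph of $w_P$ lies in $W^s(P)$. This graph is an $N$-disc with boundary in $\partial\Pi$, so its interior is $W^s_{\loc,\Pi^\circ}(P)$. The solutions depend continuously on $h$, so they give the continuation $\Lambda_h$.

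\step{(2) Isolation.}
If $P\xrightarrow{a}P'$, then $P'$ is the first return of $P$ to $\Pi$. Indeed, the first $n$ iterates of $P$ are close to points of $\Gamma$ other than $M^-$. The later iterates which lie in $V_0$ have $|y_j|\leq\lambda|y_k|$ for $j<k$, whereas $|y|=|y^-|+O(\eps)$ on $\Pi$ and $y^-\neq0$. In particular $P$ determines $a$. So the return map on $\Lambda\cap\Pi$ is conjugate to the full shift, and $\Lambda$ is compact, transitive and zero-dimensional.

Let $\Pi_a^\circ$ be the open set of those $P\in\Pi^\circ$ for which $P\xrightarrow{a}P'$ with $P'\in\Pi^\circ$. Put
\[
U=\bigcup_{j=0}^n g^j(\Pi^\circ)\ \cup\ \bigcup_{a\in\mathcal A}\ \bigcup_{j=n+1}^{n_a-1}g^j(\Pi_a^\circ).
\]
Then $\Lambda\subset U\subset\hat V$. An orbit which stays in $U$ visits $\Pi^\circ$ at arbitrarily early times. Let $P$ be such a visit. The point $g^{n+1}(P)$ belongs to one of the sets listed in $U$, so it equals $g^j(P_1)$ with $P_1\in\Pi^\circ$. The point $P$ does not return to $\Pi$ within $n+1$ steps, and $P_1$ does not return within $j$ steps. Hence $j=n+1$ and $P=P_1\in\Pi_a^\circ$ for some $a$. So the orbit has an itinerary and lies in $\Lambda$.
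\end{proof}

The definitions of $\Pi$, $\mathcal A$ and $U$ are symmetric under time reversal. Applied to $g^{-1}$, the construction gives the box $T_1(\Pi)$ and the same sets $\Lambda$ and $U$.

\section{Existence of symplectic blenders}\label{sec:blender}

We now prove Theorem~\ref{thm:B}. Write $G=G^u$, and let $\FQ$ be the set of fractions with denominator at most $Q$.

\subsection{Avoiding resonances}

The first lemma says that a non-resonant frequency offers five equally spaced exit angles near any target.

\begin{lem}\label{lem:rot}
Let $Q\geq4$ and $\dist(\omega,\FQ)\geq Q^{-7}$. For any $\theta_0,\theta_*\in\R$ there are numbers $\theta,\eta$ and integers $k_0,\dots,k_4\in[Q,Q^9]$ such that
\[
|\theta-\theta_*|\leq\frac2Q,\qquad \frac1Q\leq|\eta|\leq\frac2Q,\qquad \theta_0+k_j\omega\equiv\theta+j\eta\pmod 1 .
\]
\end{lem}

\begin{proof}
By Dirichlet's theorem there are integers $p$ and $1\leq q\leq Q$ with $|q\omega-p|\leq1/Q$. By assumption, $|q\omega-p|\geq Q^{-7}$. So there is a positive integer $i_0\leq Q^6$ for which $\eta=i_0(q\omega-p)$ satisfies $1/Q\leq|\eta|\leq2/Q$. The points $\theta_0+i\eta$, $Q\leq i\leq2Q$, go all the way around $\T$. One of them is congruent to a number $\theta$ within $2/Q$ of $\theta_*$. For this $i$, take $k_j=(i+j)\,i_0q$.
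\end{proof}

The second lemma says that one of these angles leads to a non-resonant frequency. This is where (C3) is used.

\begin{lem}\label{lem:five}
Let $Q$ be large, let $(r,\theta)$ lie in a small fixed neighborhood of $(0,\pp^-)$, and let $1/Q\leq|\eta|\leq2/Q$. Then at least one of the numbers
\[
\omega_j=\rho+G(r,\theta+j\eta),\qquad j=0,\dots,4,
\]
is at distance greater than $3Q^{-7}$ from $\FQ$.
\end{lem}

\begin{proof}
Consider the $5\times5$ determinant
\[
J(\omega_0,\dots,\omega_4)=\det\big(\,1,\ \ j,\ \ j^2,\ \ \omega_j,\ \ j\omega_j\,\big)_{j=0,\dots,4}.
\]
Replace row $i$ by the $i$-th forward difference of the rows at $j=0$. This does not change $J$. If $\delta_i$ is the $i$-th difference of $(\omega_j)$, then that of $(j\omega_j)$ is $i(\delta_{i-1}+\delta_i)$. Hence
\[
J=2\det\begin{pmatrix}\delta_3&3\delta_2+3\delta_3\\ \delta_4&4\delta_3+4\delta_4\end{pmatrix}
=2\big(4\delta_3^2-3\delta_2\delta_4+\delta_3\delta_4\big).
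\]
Since $\delta_i=\eta^i\big(\partial_\pp^iG(r,\theta)+O(\eta)\big)$ for $i\geq1$, we get
\[
J=2\eta^6\big(\Delta[G](r,\theta)+O(\eta)\big).
\]
By (C3), $|J|$ lies between two positive constant multiples of $Q^{-6}$.

Suppose that $|\omega_j-p_j/q_j|\leq3Q^{-7}$ with $1\leq q_j\leq Q$ for all $j$. Then $J':=J(p_0/q_0,\dots,p_4/q_4)$ differs from $J$ by $O(Q^{-7})$, so $0<|J'|<Q^{-5}$. On the other hand, multiplying row $j$ by $q_j$ shows that $q_0\cdots q_4\,J'$ is an integer. This is a contradiction.
\end{proof}

\subsection{Covering property}

We describe discs in the coordinates $(r,\pp,x,\tilde y)$ of (C2). In these coordinates
\begin{equation}\label{eq:rtilde}
\tilde r=G(r,\pp)+O(|x|+|\tilde y|).
\end{equation}
For $c=1,2$, let $\DD_c$ be the set of $C^1$ graphs $(r,\pp,x)=u(\tilde y)$ over the ball $|\tilde y|\leq c\,\eps^2$ such that $\|\D u\|\leq\eps/c$ and the \emph{center}, that is, the point with $\tilde y=0$, satisfies
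\[
|r|\leq\frac{2\eps}{c},\qquad |x|\leq\frac{\eps^2}{c},\qquad |\tilde r|\leq\frac{\eps}{2c},\qquad \dist(\rho+\tilde r,\FQ)\geq c\,Q^{-7}.
\]
These discs lie in $\Pi^\circ$, because $\tilde r$ varies by $O(\eps^2)$ along each of them. Every condition is stronger for $c=2$ than for $c=1$. So there is $\delta_*>0$, depending on $Q$, such that
\begin{equation}\label{eq:margin}
\text{every disc $\delta_*$-close in $C^1$ to a disc of $\DD_2$ contains a disc of $\DD_1$.}
\end{equation}

\begin{lem}\label{lem:cover}
Let $Q$ be large and $h\in\mathcal U$. For every $D\in\DD_1$ there are $a\in\mathcal A$ and $D'\in\DD_2$ such that each $P'\in D'$ satisfies $P\xrightarrow{a}P'$ for some $P\in D$.
\end{lem}

\begin{proof}
\step{(1) Choice of the symbol.}
Let $\tilde r_*$ and $\tilde\pp_*$ be the values of $\tilde r$ and $\tilde\pp$ at the center of $D$, and let $\omega=\rho+\tilde r_*$. Since $G(0,\pp^-)=0$ and $\partial_\pp G\neq0$, there is $\theta_*=\pp^-+O(\eps)$ with $G(\tilde r_*,\theta_*)=0$. Apply Lemma~\ref{lem:rot} with $\theta_0=\tilde\pp_*$, and then Lemma~\ref{lem:five} with $r=\tilde r_*$. We obtain integers $k\in[Q,Q^9]$ and $l$ such that the angle $\hat\theta=\tilde\pp_*+k\omega-l$ is within $10/Q$ of $\theta_*$, and
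\begin{equation}\label{eq:good}
G(\tilde r_*,\hat\theta)=O(\eps^2),\qquad \dist\big(\rho+G(\tilde r_*,\hat\theta),\FQ\big)>3Q^{-7}.
\end{equation}
The pair $a=(k,l)$ belongs to $\mathcal A$, because
\[
r_a=\tilde r_*+\frac{(\tilde\pp_*-\pp^+)-(\hat\theta-\pp^-)}{k}=\tilde r_*+O(\eps/Q).
\]

\step{(2) The image disc.}
Fix $\tilde y'$ with $|\tilde y'|\leq2\eps^2$. We solve \eqref{eq:ret} for the coordinate $\tilde y$ of $P\in D$ and the coordinates $v=(r',\pp',x')$ of $P'$. With $v_*=(\tilde r_*,\hat\theta,0)$, the equations read
\[
\tilde y=E_4,\qquad v=v_*+Z(\tilde y)+(E_1,E_2,E_3),
\]
where $Z(0)=0$ and $\|\D Z\|=O(k)=O(Q^9)$.

Consider the domain $|\tilde y|\leq Q^{-19}$, $|v-v_*|\leq Q^{-9}$. On it $P'\in\Pi$, by \eqref{eq:rtilde} and \eqref{eq:good}. The right-hand sides map this domain into itself. In the norm $\max\{Q^{10}|\tilde y|,|v|\}$ they contract by a factor $O(1/Q)$, and their derivative in $\tilde y'$ is $O(Q^{-10})$. So there is a unique solution, and $v=v_*+O(Q^{-10})$ in $C^1$ as a function of $\tilde y'$.

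Let $D'$ be the graph of this function. Its slope is $O(Q^{-10})$. At its center,
\[
r'=\tilde r_*+O(Q^{-10}),\qquad x'=O(Q^{-10}),\qquad \tilde r'=G(\tilde r_*,\hat\theta)+O(Q^{-10}).
\]
Together with $|\tilde r_*|\leq\eps/2$ and \eqref{eq:good}, this gives $D'\in\DD_2$.
\end{proof}

\subsection{Connecting the blender to $\gamma$: proof of Theorem~\ref{thm:B}}

Fix a large $Q$. We check Definitions~\ref{def:blender} and~\ref{def:conn} for the set $\Lambda$ of Lemma~\ref{lem:horse}, with
\[
\Lambda^{cu}=\Lambda^{cs}=\Lambda,\qquad V^u=\Pi^\circ,\qquad V^s=T_1(\Pi^\circ).
\]
By the symmetry under time reversal, it suffices to check the statements for $g$. Those for $g^{-1}$ follow in the same way from the second inequality of (C3).

\step{(1) Partial hyperbolicity and local transversality.}
Property (a) is Lemma~\ref{lem:ph}. Property (b) holds because $W^u_\loc(\gamma)\cap\Pi=\{\xi=0\}$, while the local stable manifolds are graphs over $\xi\in B$.

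\step{(2) Blender property.}
The points of $\FQ$ are at least $Q^{-2}$ apart, and $G(0,\cdot)$ is a local diffeomorphism. So there is an arc $I\subset\T$ such that the constant graph $u\equiv(0,\theta,0)$ belongs to $\DD_2$ for every $\theta\in I$. This graph is a piece of the local strong-unstable leaf over $\theta$. Since $\rho$ is irrational, there is $K_0$ such that every point of $\T$ enters $I$ within $K_0$ rotations by $\rho$.

Thus every local strong-unstable leaf of $W^u_\loc(\gamma)$ has a piece which some $T_0^j$, $j\leq K_0$, maps onto a disc of $\DD_2$. On the way, this piece stays in a fixed compact subset of $V$. Shrink $\mathcal U$ and take $\delta$ small. By \eqref{eq:margin}, if $h\in\mathcal U$ and $L$ is $\delta$-close to the leaf, then $h^{j\nu}$ maps a piece of $L$ onto a disc $D\in\DD_1$, without leaving $V$.

Apply Lemma~\ref{lem:cover} repeatedly, starting from $D$. We get symbols $a_0,a_1,\dots$ such that the points of $D$ which follow $a_0,\dots,a_i$ form a non-empty compact set for every $i$. These sets are nested, so some point of $D$ has the forward itinerary $(a_i)_{i\geq0}$. By Lemma~\ref{lem:horse}, it lies in $W^s_{\loc,\Pi^\circ}(P)$ for some $P\in\Lambda_h\cap\Pi^\circ$. This is property (c), with $K=K_0\nu$.

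\step{(3) $\Lambda$ is a cu-blender.}
The discs of $\DD_2$ make an angle $O(\eps)$ with $E^{uu}$, so they are tangent to $\mathcal C^{uu}$. Take the $C^1$-neighborhoods of $\DD_2$ of radii $\delta_0$ and $2\delta_0$, with a small $\delta_0<\delta_*/2$. By \eqref{eq:margin} and Lemma~\ref{lem:cover}, they satisfy Definition~\ref{def:blender} for the return map.

To pass to $g$ itself, add the intermediate discs $g^{-j}\circ D'$, $0<j<n_a$, for all pairs $(a,D')$ given by Lemma~\ref{lem:cover}. They lie well inside $U$, and they are tangent to $\mathcal C^{uu}$ by its invariance. Surround them by neighborhoods of radii $\delta_j$ and $2\delta_j$, where $\delta_j$ is so small that $g$ takes the $2\delta_j$-neighborhood at level $j$ into the $\delta_{j-1}$-neighborhood at level $j-1$. The unions of the smaller and of the larger neighborhoods are the required sets $\DD'$ and $\DD$. \qed

\section{General homoclinic orbits: proof of Theorem~\ref{thm:A}}\label{sec:A}

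Let $f$, $\gamma$, $\Gamma$ and $\hat V$ be as in Theorem~\ref{thm:A}. It remains to achieve the hypotheses of Theorem~\ref{thm:B}.

\begin{prop}\label{prop:smooth}
Let $s$ be finite. Arbitrarily $C^s$-close to $f$ and $\gamma$, there are a map in $\symp^\infty(\M)$ and a $C^\infty$ whiskered torus of this map, with irrational rotation number and a homoclinic orbit. The orbit of the torus and the homoclinic orbit lie in $\hat V$.
\end{prop}

\begin{prop}\label{prop:gen}
Let $s=\infty,\omega$. Arbitrarily $C^s$-close to $f$ there is $g\in\symp^s(\M)$ for which the same curve $\gamma$ is a non-degenerate whiskered KAM-torus, with the same orbit $\orb$, and has a homoclinic orbit in $\hat V$ satisfying {\rm(C1)--(C3)}.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $s$ is finite, Proposition~\ref{prop:smooth} reduces the problem to $s=\infty$. For $s=\infty,\omega$, apply Proposition~\ref{prop:gen} and then Theorem~\ref{thm:B}.
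\end{proof}

Below, $X_H$ is the Hamiltonian vector field of $H$, and $\Phi_H$ is its time-one map. We fix a point $M^0\in\Gamma$ and a small closed ball $B^0$ around it which misses $\orb$ and the rest of $\Gamma$. We use the following standard fact \cite[Section 11.1]{KH}. If a circle diffeomorphism $R$ has irrational rotation number, then the rotation number of $R+t$ is continuous in $t$ and strictly increasing at $t=0$.

\subsection{Genericity conditions: proof of Proposition~\ref{prop:gen}}

We make four perturbations, and rename the map $f$ after each. All have the form $\Phi_H\circ f$, where $H$ tends to zero in a finite-dimensional space of $C^s$ functions. They are therefore small in $C^s$, also for $s=\omega$.

In the analytic case we use two classical theorems. By Cartan's Theorem B \cite{Car}, every analytic 1-jet along a closed analytic submanifold of $\M$ is the 1-jet of an analytic function on $\M$. Also, analytic functions are dense in $C^m(\M)$ for every finite $m$ \cite{Gra}.

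Take the coordinates of Proposition~\ref{prop:par} with $V'$ disjoint from $B^0$. Let $H^0_\tau=\sum_i\tau_iH_i^0$, where the $H_i^0$ are $C^\infty$ functions supported in $B^0$. The \emph{model family} $\Phi_{H_\tau^0}\circ f$ equals $f$ near $\orb$. Its transition map is obtained from $T_1$ by inserting $\Phi_{H^0_\tau}$ at $M^0$.

\begin{lem}\label{lem:model}
There are $C^s$ functions $H_i$ such that the maps $f_\tau=\Phi_{\sum\tau_iH_i}\circ f$ equal $f$ on $\orb$ and have the following property. Their transition map, written in the continued Fenichel or normal coordinates, is as $C^m$-close as we wish to that of the model family, jointly in the point and in $\tau$ near $(M^-,0)$.
\end{lem}

\begin{proof}
For $s=\infty$ take $H_i=H_i^0$. For $s=\omega$ we argue as in \cite{LT}. Take an analytic function $w$ with zero 1-jet along $\orb$ and $w(M^0)=1$. We may assume that $B^0$ was chosen so small that $w\neq0$ on it. Let $H_i$ be the product of $w$ and an analytic approximation of $H_i^0/w$ in $C^{m'+1}$. Then $dH_i=0$ on $\orb$, and the claim follows from Proposition~\ref{prop:par}.
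\end{proof}

We will use that a $C^j$ function with non-zero $j$-th derivative at $t=0$ has no zeros for small $t\neq0$.

\step{(1) Conditions (C1) and (C2).}
Let $L^s$ and $L^u$ be the tangent spaces to $W^s(\gamma)$ and $W^u(\gamma)$ at $M^0$. Forward iteration shows that $\Omega(E^{ss},E^{cs})=0$. By dimension, $E^{cs}$ is the $\Omega$-orthogonal complement of $E^{ss}$, and $L^s$, which lies between them, is Lagrangian. The same holds for $E^{uu}\subset L^u\subset E^{cu}$.

Choose a symplectic basis $e_1,\dots,e_N,e_1^*,\dots,e_N^*$ of $T_{M^0}\M$ with $E^{ss}=\langle e_2,\dots,e_N\rangle$ and $L^s=\langle e_1,\dots,e_N\rangle$. Some linear symplectic map $A$ takes $E^{uu}$ to $\langle e_2^*,\dots,e_N^*\rangle$ and $L^u$ to $\langle e_1^*,\dots,e_N^*\rangle$. Inserting this $A$ into $\D T_1$ at $M^0$ makes (C1) and (C2) true.

Let $j(A)$ be the product of the three Jacobians in (C1) and (C2) after an arbitrary linear symplectic map $A$ is inserted. We have shown that $j$ is a non-zero analytic function on the connected group $\mathrm{Sp}(2N,\R)$. So there is an element $\mathfrak a$ of the Lie algebra such that $t\mapsto j(e^{t\mathfrak a})$ has a non-zero derivative of some order $m_0$ at $t=0$. Take $m>m_0$.

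In a Darboux chart centered at $M^0$, consider the quadratic Hamiltonian which generates $e^{t\mathfrak a}$, plus the linear Hamiltonian which generates the translation by $v\in\R^{2N}$. Cut the sum off inside $B^0$, and apply Lemma~\ref{lem:model} with $\tau=(t,v)$.

Consider the equation which says, in coordinates, that the transition map takes $M^-$ to $M^+$. For the model family its derivative in $v$ is invertible, and its solution is $v=0$. So for the family $f_{t,v}$ it has a solution $v(t)$ which is $C^m$-small, with $v(0)=0$. The map $f_{t,v(t)}$ has a homoclinic orbit close to $\Gamma$. The product of the three Jacobians along it is $C^{m_0}$-close to $j(e^{t\mathfrak a})$, and hence is non-zero for small $t\neq0$.

This gives (C1) and (C2). By transversality and Proposition~\ref{prop:par}, the homoclinic orbit and these two conditions survive the remaining perturbations.

\step{(2) Diophantine rotation number.}
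Let $c:\T\to\gamma$ be a $C^s$ parametrization. Take a $C^s$ function $u$ which vanishes on $\orb$, such that $X_u=c'$ on $\gamma$ and $du=0$ on the other curves of $\orb$. This is a consistent 1-jet, since $\Omega(c',c')=0$. The map $\Phi_{tu}$ rotates $\gamma$ by $t$ in the parameter $c$, and fixes the rest of $\orb$. So the rotation number of $\gamma$ for $\Phi_{tu}\circ f$ is Diophantine for some arbitrarily small $t$.

\step{(3) Twist.}
Now let $c$ be the Herman--Yoccoz parametrization, and define $u$ for this $c$ as in step (2). The map $\Phi_{tu^2/2}$ fixes $\orb$ pointwise. Its derivative is $v\mapsto v+t\,du(v)\,c'$ on $\gamma$, and the identity on the other curves. This derivative preserves $E^c$, fixes $c'$, and adds $\pm t\,c'$ to the section $e$ of Section~\ref{sec:coord}. So composing with $\Phi_{tu^2/2}$ changes the twist by $\pm t$, and we can make it non-zero.

\step{(4) Condition (C3).}
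We use normal coordinates and a model Hamiltonian equal to $t\psi^4$ near $M^0$, where $\psi$ is a smooth function vanishing at $M^0$. Transport $\psi$ to $M^-$ by the dynamics. In the model family, the functions $\tilde r$ and $\tilde y$ are composed with the time-$t$ map of the field $X=4\psi^3X_\psi$, which vanishes to order three at $M^-$. So they become
\[
\tilde r+t\,d\tilde r(X)+O_5,\qquad \tilde y+t\,d\tilde y(X)+O_5,
\]
where $O_5$ stands for terms of order at least five at $M^-$.

On $W^u_\loc(\gamma)$ use the unperturbed coordinates $(\pp,\tilde y)$. Write $\tilde r=R(\pp,\tilde y)$ there, and let $\sigma(\pp)$ be the curve $\tilde y=0$. The perturbed $\tilde y$ vanishes along the curve $\tilde y=-t\,d\tilde y(X)|_{\sigma(\pp)}+O_5$. Evaluating the perturbed $\tilde r$ on this curve gives
\[
G^u_t(0,\pp)=G^u(0,\pp)+t\,\chi(\pp)+O_5,\qquad \chi=\big(4\psi^3\,\beta(X_\psi)\big)\circ\sigma,
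\]
where $\beta=d\tilde r-\partial_{\tilde y}R\;d\tilde y$ is a non-zero covector.

Choose $d\psi$ at $M^-$ outside the two hyperplanes $d\psi(\sigma')=0$ and $\beta(X_\psi)=0$. Then $\chi$ has a zero of order exactly three at $\pp^-$. Hence $\Delta[G_t^u](0,\pp^-)$ is a quadratic polynomial in $t$, with leading coefficient $4\chi'''(\pp^-)^2\neq0$. By symmetry, avoiding two more hyperplanes gives the same conclusion for $\Delta[G^s_t](0,\pp^+)$.

For the family $f_t$ of Lemma~\ref{lem:model}, evaluate the two expressions in (C3) at the continuation of the homoclinic orbit. They are $C^2$-close in $t$ to these polynomials, so both are non-zero for small $t\neq0$. The rotation number has not changed, and the twist is still non-zero. \qed

\subsection{Case of finite smoothness: proof of Proposition~\ref{prop:smooth}}

We smooth the map and the curve separately, and then restore the invariance. The next lemma does the latter without losing a derivative. Let $W$ be a thin tubular neighborhood of $\gamma$, disjoint from the other curves of $\orb$, and let $\alpha$ be a primitive of $\Omega$ in $W$.

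\begin{lem}\label{lem:move}
Fix a $C^s$ parametrization $c_0$ of $\gamma$. Let $c_1,c_2:\T\to W$ be $C^\infty$ curves, sufficiently $C^s$-close to $c_0$, with $\oint_{c_1}\alpha=\oint_{c_2}\alpha$. Then there is $\Psi\in\symp^\infty(\M)$, supported in $W$, with $\Psi\circ c_1=c_2$. It tends to the identity in $C^s$ as $c_1,c_2\to c_0$.
\end{lem}

\begin{proof}
By Weinstein's theorem \cite{Wei}, a neighborhood of the diagonal in $(\M\times\M,\Omega\oplus-\Omega)$ is symplectomorphic to a neighborhood of the zero section of $T^*\M$. Under this identification, the graphs of $C^s$-small closed 1-forms are the graphs of symplectic maps $C^s$-close to the identity. The loop $(c_1,c_2)$ becomes a $C^s$-small covector field $\kappa$ along a curve $b$ which is $C^s$-close to $c_0$. By Stokes' theorem and the hypothesis, $\oint_b\kappa=0$. So it suffices to find a smooth, $C^{s+1}$-small function $H$, supported in $W$, with $dH=\kappa$ along $b$.

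Fix finitely many smooth maps $\vartheta_i$ from a tube around $\gamma$ to $\T$, such that each $\vartheta_i\circ c_0$ is a diffeomorphism and the $d\vartheta_i$ span $T^*\M$. To get them, smooth an extension of $c_0^{-1}$, and add to it small multiples of the coordinates of an embedding of $\M$ in a Euclidean space.

Write $\kappa=\sum_i a_i\,d\vartheta_i$ along $b$, with smooth, $C^s$-small functions $a_i$ on $\T$. The 1-form
\[
\sum_i\big(a_i\circ(\vartheta_i\circ b)^{-1}\circ\vartheta_i\big)\,d\vartheta_i
\]
is closed, since each coefficient is a function of the corresponding $\vartheta_i$. It is $C^s$-small and equals $\kappa$ along $b$. Its integral over $b$ vanishes, so it has a $C^{s+1}$-small primitive in the tube. Multiplying this primitive by a fixed cut-off function gives $H$.
\end{proof}

\step{(1) Smoothing the map.}
By Zehnder's theorem \cite{Zeh}, $\symp^\infty(\M)$ is dense in $\symp^s(\M)$. Take a smooth $f_1$ close to $f$. The symplectic areas between loops and their images under $f_1\circ f^{-1}$ define a small class in $H^1(\M,\R)$, the flux. Composing $f_1$ with the time-one map of a small smooth symplectic vector field, we make the flux zero. Then $f_1^\nu\circ f^{-\nu}$ has zero flux too. Since $f^\nu(\gamma)=\gamma$, it follows that
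\begin{equation}\label{eq:exact}
\oint_{f_1^\nu\circ\hat c}\alpha=\oint_{\hat c}\alpha
\end{equation}
when $\hat c$ parametrizes $\gamma$. As $f_1$ is symplectic, the same holds for all nearby loops $\hat c$.

\step{(2) Smoothing the curve.}
Let $c$ be a $C^s$ parametrization of $\gamma$, and let $R=c^{-1}\circ f^\nu\circ c$. Approximate $c$ and $R$ in $C^s$ by smooth $\hat c$ and $\hat R$. Adding a small constant to $\hat R$, we make its rotation number irrational. The curves $c_1=f_1^\nu\circ\hat c$ and $c_2=\hat c\circ\hat R$ are $C^s$-close to $c_0=f^\nu\circ c$. By \eqref{eq:exact}, Lemma~\ref{lem:move} applies to them. The smooth map $f_2=\Psi\circ f_1$ is $C^s$-close to $f$, and $f_2^\nu\circ\hat c=\hat c\circ\hat R$.

The orbit of $\hat\gamma=\hat c(\T)$ is partially hyperbolic for $f_2$, because it is close to $\orb$. Its tangent line field is invariant and close to $E^c$, so it lies in $E^c$ by domination. Thus $\hat\gamma$ is a $C^\infty$ whiskered torus with irrational rotation number.

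\step{(3) Restoring the homoclinic orbit.}
Strong leaves depend continuously on the map and on the base point. So there are points $M^u\in W^u(\hat\gamma)$ and $M^s\in W^s(\hat\gamma)$ which tend to $M^0$ as the approximations improve. The past of $M^u$ and the future of $M^s$ stay in $\hat V\setminus B^0$. Compose $f_2$ with a small Hamiltonian map which is supported in $B^0$ and takes $M^u$ to $M^s$. This joins the two half-orbits into a homoclinic orbit and does not affect the orbit of $\hat\gamma$. \qed

\appendix
\section{Iterations of the local map: proof of Lemma~\ref{lem:pass}}

Let $L(r,\pp)=(r,\pp+\rho+r)$. Since $\partial\bar y/\partial y$ is invertible, we can write $T_0$ in $V_0$ in the cross-form
\[
\bar z=L(z)+Z(z,x,\bar y),\qquad \bar x=X(z,x,\bar y),\qquad y=Y(z,x,\bar y).
\]
By \eqref{eq:fen}, $X$ vanishes at $x=0$, $Y$ vanishes at $\bar y=0$, and $Z=F-L$ in both cases. Hence, for small $d$, there are constants $\lambda_0<\lambda<1$ and $C$, independent of $d$, such that
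\begin{gather*}
\|\partial_xX\|,\ \|\partial_{\bar y}Y\|\leq\lambda_0,\qquad
\|\partial_{(z,\bar y)}X\|\leq C|x|,\qquad \|\partial_{(z,x)}Y\|\leq C|\bar y|,\\
|Z|,\ \|\partial_zZ\|\leq C(|r|^{100}+|x|\,|\bar y|),\qquad
\|\partial_xZ\|\leq C|\bar y|,\qquad \|\partial_{\bar y}Z\|\leq C|x|.
\end{gather*}
Here we used \eqref{eq:bnf}. Take $d$ so small that $\lambda_0+2Cd<\lambda$.

Put $z_j=L^j(z_0)+w_j$. An orbit segment with data $(z_0,x_0,y_k)$ is a fixed point of the operator which sets $x_0$ and $y_k$ equal to the data and replaces the other entries by
\begin{gather*}
w_j\leftarrow\sum_{i<j}(\D L)^{j-1-i}Z(z_i,x_i,y_{i+1}),\\
x_{j+1}\leftarrow X(z_j,x_j,y_{j+1}),\qquad y_j\leftarrow Y(z_j,x_j,y_{j+1}).
\end{gather*}
Consider it on the convex set
\[
|w_j|\leq\eps,\qquad |x_j|\leq d\lambda^j,\qquad |y_j|\leq d\lambda^{k-j},
\]
with the norm $\max_j\{|w_j|,\ \lambda^{-j}|x_j|,\ \lambda^{j-k}|y_j|\}$.

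On this set $|r_j|\leq5\eps$ and $|x_j|\,|y_{j+1}|=O(\lambda^k)$. Also $\|(\D L)^j\|=O(k)$. So the $w$-components of the operator, and their derivatives in this norm, are $O(\mu)$, where
\[
\mu=k^2(\eps^{100}+\lambda^k)=O(Q^{-32}).
\]
The $x$- and $y$-components have derivatives of norm at most $(\lambda_0+2Cd)/\lambda<1$. Thus the operator maps the set into itself and contracts it, at a rate independent of $k$ and $Q$.

The fixed point is the required orbit segment. The bounds on $x_j$ and $y_j$ follow from $|X|\leq\lambda_0|x|$ and $|Y|\leq\lambda_0|\bar y|$. These bounds hold for every segment in $V_0$ with the given data, and they imply $|w_j|\leq\eps$ by induction on $j$. This proves uniqueness.

The derivative of the operator with respect to the data is $O(k)$, and that of its $w$-components is $O(k\mu)$. Hence the derivative of the fixed point is $O(k)$ in our norm. It follows that $x_k$ and $y_0$ are $O(k\lambda^k)$ in $C^1$. Substituting back into the equation for $w_k$ shows that $w_k$ is $O(k\mu)$ in $C^1$. Both bounds are $O(Q^{-20})$ for $Q\leq k\leq Q^9$. \qed

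\end{document}
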